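\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[Normal polyocollection rings and zig-zag walks]{Normal polyocollection rings and zig-zag walks in finite covers}
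\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020, Mascia, Rinaldo and Romeo conjectured that a polyomino is prime if and only if it has no zig-zag walk. In this paper, we introduce zig-zag trees and use them to characterize all polyominoes, and more generally all polyocollections, whose coordinate rings are normal domains. No assumption is made on holes, Gr\"obner bases or the ground field. Using this characterization, we prove a form of the zig-zag conjecture for the family of finite covers of an arbitrary polyocollection: all finite covers are prime if and only if none of them has a zig-zag walk, and in that case all of them are normal. We also construct a prime polyomino with $32$ cells whose coordinate ring is not normal. Its ideal has no quadratic Gr\"obner basis with respect to any monomial order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

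A polyomino is a plane figure made of unit squares glued along edges. In 2012, Qureshi \cite{Q} attached to each finite collection $\Pc$ of cells the ideal $I_\Pc$ generated by its inner $2$-minors, together with the coordinate ring $\K[\Pc]$ defined by this ideal. In 2024, Cisto, Navarra and Veer \cite{CNV} extended the construction to polyocollections, in which rectangles take the place of cells. A central problem in this area is to read off from the figure whether its coordinate ring is a domain, and whether it is normal and Cohen--Macaulay. See \cite{NQ} for a survey.

For a polyomino without holes, the coordinate ring is always a normal Cohen--Macaulay domain (\cite{HQS,HM,QSS}). For polyominoes with holes, Mascia, Rinaldo and Romeo found an obstruction to primality, called a zig-zag walk, and proposed that it is the only one.

\begin{conj}[{\cite[Conjecture 4.6]{MRR}}]\label{conj}
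A polyomino is prime if and only if it has no zig-zag walk.
\end{conj}

This has been confirmed for grid polyominoes (\cite{MRR}), closed paths (\cite{CN}), weakly closed paths (\cite{CNU}) and dilated closed paths (\cite{L}). Other families of prime polyominoes appear in \cite{HQ,MRR2}. The starting point of this paper is the recent theorem of Wang and Guo \cite{WG}: a natural polyocollection is prime and Cohen--Macaulay if its inner $2$-minors form a Gr\"obner basis for one of two fixed lexicographic orders. These rings are also normal, because their initial ideals are squarefree.

Each of these results concerns a restricted family of shapes or monomial orders. As far as we know, no general criterion for normality has been given, and no prime polyomino has been shown to be non-normal. We supply both. Our criterion involves the admissible sets of \cite{CNV}, which are the possible zero patterns of points on the variety, and a branching analogue of a zig-zag walk that we call a \emph{zig-zag tree}. Such a tree determines a set of vertices, its \emph{shadow}; see Definition \ref{network}. When the criterion fails, we construct a zig-zag walk after unwinding the figure finitely many times around its holes, that is, in a \emph{finite cover}.

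In Section \ref{sec2}, we fix notation and define covers. In Section \ref{sec3}, we present the coordinate ring by flows in a directed graph, and compute the local cohomology of an associated Koszul complex. This method is modelled on Stanley's work on linear Diophantine equations \cite{St} and on the geometric technique for syzygies \cite{W}. Section \ref{sec4} contains the normality criterion, Section \ref{sec5} treats finite covers, and Section \ref{sec6} gives the non-normal example. The following statement collects Theorems \ref{normal}, \ref{covers} and \ref{example}. A \emph{column} means a maximal vertical edge interval.

\begin{main}
Let $\K$ be a field and $\C$ a polyocollection.
\begin{itemize}
\item[(1)] $\K[\C]$ is a normal domain if and only if every nonempty admissible set of $\C$ contains a column or the shadow of a zig-zag tree. In this case $\K[\C]$ is Cohen--Macaulay of dimension $|V(\C)|-|\C|$.
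\item[(2)] The following are equivalent: no finite cover of $\C$ has a zig-zag walk; every finite cover of $\C$ is prime; the coordinate ring of every finite cover of $\C$ is a normal domain.
\item[(3)] There is a prime polyomino with $32$ cells and two holes whose coordinate ring is not normal.
\end{itemize}
\end{main}

Part (2) concerns all finite covers at once, including $\C$ itself. It does not assert Conjecture \ref{conj} for a single polyomino.

\section{Preliminaries}\label{sec2}

\subsection{Some results from commutative algebra}

We use local cohomology of bounded complexes, computed by \v{C}ech complexes. Recall that a bounded graded complex with finitely generated homology, over a positively graded $\K$-algebra of finite type, is exact if its local cohomology at the graded maximal ideal vanishes. We also need the following two results.

\begin{lem}[Hochster, Danilov, Stanley; {\cite[Section 6.3]{BH}}]\label{toric}
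Let $G_0$ be a lattice of rank $d$ and $\Delta\subseteq G_0\otimes\mathbb R$ a pointed rational cone of dimension $d$. Then $\K[\Delta\cap G_0]$ is a normal Cohen--Macaulay domain of dimension $d$. Its local cohomology at the graded maximal ideal is nonzero exactly in the degrees $-z$, where $z\in G_0$ is interior to $\Delta$.
\end{lem}

\begin{lem}[{\cite[Lemme 1.8]{PS}}]\label{acyclic}
Let $0\to F_b\to\cdots\to F_0$ be a complex of finitely generated modules over a Noetherian local ring. If $\operatorname{depth}F_i\geq i$ and $H_i(F)$ has finite length for every $i>0$, then $H_i(F)=0$ for every $i>0$.
\end{lem}

\subsection{Polyocollections and their covers}

A \emph{polyocollection} $\C$ is a finite nonempty set of axis-parallel lattice rectangles, called \emph{basic intervals}, with the following properties. None of them contains another, and if two of them have edges overlapping in a segment, then their intersection is a common edge. Every collection of cells is a polyocollection. Let $V(\C)$ be the set of corners of basic intervals.

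An \emph{inner interval} is a rectangle tiled by basic intervals. If its two pairs of opposite corners are $\mathbf a,\mathbf b$ and $\mathbf c,\mathbf d$, its \emph{inner $2$-minor} is $x_{\mathbf a}x_{\mathbf b}-x_{\mathbf c}x_{\mathbf d}$. These binomials generate $I_\C$, and
$$\K[\C]=\K[x_\bv\mid \bv\in V(\C)]/I_\C.$$
We call $\C$ \emph{prime} if $I_\C$ is prime. Following \cite{CNV}, a set $N\subseteq V(\C)$ is \emph{admissible} if, for every inner interval, it meets either both pairs of opposite corners or neither.

We now encode $\C$ by a graph. A \emph{row} (resp. \emph{column}) is a maximal horizontal (resp. vertical) segment formed by edges of basic intervals. A \emph{strip} is a maximal sequence of basic intervals in which consecutive members share a vertical edge. Let $H(\C)$ be the directed graph whose nodes are the rows and whose arrows are the strips. Each strip points from the row containing its bottom side to the row containing its top side.

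Each vertical edge belongs to exactly one strip. Hence a column $c$, read upwards, traces a directed path $w_c$ in $H(\C)$. A \emph{stack} is a subpath of some $w_c$; the stacks of length zero are the rows. We say that $c$ \emph{contains} the stacks that are subpaths of $w_c$, and write $\col(u)$ for the set of columns containing $u$. For a row $r$, we write $r\in c$ when $c\in\col(r)$.

No vertex lies in the relative interior of an edge, so the tiling of an inner interval is a grid. This gives the following properties.
\begin{itemize}
\item[(P1)] Every row and every strip is a stack. Each $w_c$ has positive length and visits no row twice. The vertices are the pairs $(r,c)$ with $r\in c$.
\item[(P2)] An inner interval is given by a stack $u$ of positive length and two distinct columns in $\col(u)$. Its corners lie on these columns and on the end rows of $u$.
\item[(P3)] The columns through each row are ordered from left to right. On every row of a stack $u$, the members of $\col(u)$ are consecutive and occur in the same order.
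\end{itemize}
An inner interval \emph{contains} a vertex $(r,c)$ if $r$ is on its stack and $c$ is weakly between its two columns. For a collection of cells this is ordinary containment. A set of vertices \emph{contains a column} if it contains all vertices of that column.

\begin{dfn}
A \emph{cover} of $\C$ is given by a covering map of directed graphs $H'\to H(\C)$. Its rows and strips are the nodes and arrows of $H'$. Its columns are the pairs consisting of a column $c$ of $\C$ and a lift of $w_c$. Its vertices and inner intervals are defined by (P1) and (P2). The cover is \emph{finite} if $H'$ is finite, and then its ideal and coordinate ring are defined as above.
\end{dfn}

For a polyomino, these are the covering spaces of the underlying plane figure, tiled by the lifted cells. The columns through a row of a cover correspond bijectively to those through its image, so covers inherit (P1)--(P3). Our proofs in Sections \ref{sec2}--\ref{sec5} use only these properties. \emph{Thus $\C$ may also denote a finite cover of a polyocollection in those sections.}

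\begin{dfn}[\cite{MRR}]\label{walk}
A \emph{zig-zag walk} is a cyclic sequence $I_1,\dots,I_k$ of distinct inner intervals, with $k\geq2$, where $I_i$ has opposite corners $\bv_i,\bz_i$ and opposite corners $\bu_i,\bv_{i+1}$, such that
\begin{itemize}
\item[(Z1)] $\bv_{i+1}$ is the only vertex contained in both $I_i$ and $I_{i+1}$;
\item[(Z2)] no inner interval contains both $\bz_i$ and $\bz_j$ for $i\neq j$.
\end{itemize}
\end{dfn}

The further condition in \cite{MRR}, that $\bv_i$ and $\bv_{i+1}$ lie on a common row or column, holds automatically.

We write stacks as words in the strips, read upwards. Fix a set $\mathcal T$ of columns and a stack $u$ contained in one of them. Counting only stacks contained in members of $\mathcal T$, put
$$e_{\mathcal T}(u)=\#\{\text{stacks }\sigma u\}+\#\{\text{stacks }u\tau\}-\#\{\text{stacks }\sigma u\tau\},$$
where $\sigma$ and $\tau$ are strips. The graph in the next proof is the extension graph used in combinatorics on words \cite{B}.

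\begin{lem}\label{forest}
If $u$ is a proper subpath of $w_c$ for some $c\in\mathcal T$, then $e_{\mathcal T}(u)\geq1$. Otherwise $e_{\mathcal T}(u)=0$.
\end{lem}

\begin{proof}
By (P3), the nonempty sets $\col(\sigma u)\cap\mathcal T$ are disjoint intervals of the ordered set $\col(u)\cap\mathcal T$. The same holds for the sets $\col(u\tau)\cap\mathcal T$. The intersection graph of these intervals is a forest, because in any subfamily an interval with leftmost right end meets at most one other. The number $e_{\mathcal T}(u)$ counts the components of this forest.
\end{proof}

\section{Presenting coordinate rings by flows}\label{sec3}

A \emph{frame} for $\C$ is a finite directed graph without directed cycles, whose sources are the rows and whose sinks are the columns, satisfying the two conditions below. Its other nodes are called \emph{inner}.
\begin{itemize}
\item[(F1)] There is a directed path from $r$ to $c$ if and only if $r\in c$.
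\item[(F2)] Two distinct rows and two distinct columns bound an inner interval if and only if some inner node is reachable from both rows and reaches both columns.
\end{itemize}
Let $E$ be the set of arrows and $A=\K[E]$ the polynomial ring on $E$. Let $J$ be generated by the differences of monomials of directed paths with the same endpoints. For an inner node $u$ and $\alpha\in\Z^E$, let $\delta_u(\alpha)$ be the inflow minus the outflow at $u$. The map $\delta=(\delta_u)$ grades $A$ and $A/J$. For a module graded in this way, the subscript $0$ denotes the part of $\delta$-degree zero.

\begin{prop}\label{frame}
Sending $x_{(r,c)}$ to the monomial of a path from $r$ to $c$ defines an isomorphism $\K[\C]\cong(A/J)_0$.
\end{prop}

\begin{proof}
The map is well defined by (F1) and (F2). We construct its inverse.

The exponent of a monomial of $A_0$ is a nonnegative integral flow. Choosing, at each inner node, a bijection between the incoming and outgoing copies of arrows decomposes this flow into paths from rows to columns. This gives a monomial in the $x_\bv$. Changing one bijection by a transposition exchanges the tails of two paths, and by (F2) this does not change the element of $\K[\C]$. We obtain a homomorphism $A_0\to\K[\C]$.

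The space $J_0$ is spanned by elements $m(p-p')$, where $p,p'$ are paths with the same endpoints and $mp$ is a monomial of $A_0$. We can decompose $mp$ so that $p$ is part of a single path. Replacing $p$ by $p'$ preserves the ends of this path. Hence $J_0$ maps to zero, and the induced map is the required inverse.
\end{proof}

\begin{setup}\label{setup}
Let $W$ be the set of stacks of positive length, and $W_2$ the set of those of length at least two. For $u\in W$, let ${}'u$ and $u'$ be obtained by deleting the first and the last strip, respectively. For a single strip, these are its top row and its bottom row. Consider the graph with inner nodes $W$ and arrows
$$a_u:{}'u\to u,\qquad b_u:u'\to u,\qquad t_c:w_c\to c,$$
for $u\in W$ and columns $c$. It is a frame by (P1) and (P2). Two paths with the same endpoints differ only in the order in which strips are added below and above. Therefore $J$ is generated by
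$$f_u=a_u\,b_{{}'u}-b_u\,a_{u'}\qquad(u\in W_2).$$

Let $G$ be the quotient of $\Z^E$ by the exponent differences of the $f_u$. The variable $a_u$ occurs in $f_u$, and otherwise only in binomials indexed by longer stacks. Hence these differences are part of a basis of $\Z^E$, and $G$ is free. The group $G$ grades $A$ and $A/J$, and $\delta$ induces a surjection $G\to\Z^W$. Let $G_0$ be its kernel. Put
$$B=A_0,\qquad R=B/J_0\cong\K[\C],\qquad n=|W|+\#\{\text{columns}\},$$
and let $\m$ be the graded maximal ideal of $B$. Then $B$ is a domain of dimension $|E|-|W|=n$. Moreover,
$$d:=\operatorname{rank}G_0=n-|W_2|=\#\{\text{strips}\}+\#\{\text{columns}\}=|V(\C)|-|\C|.$$
The last equality holds because a column has one more vertex than edges, and a strip has one more vertical edge than basic intervals.

Let $F$ be the part of $\delta$-degree zero of the Koszul complex of $(f_u)_{u\in W_2}$ over $A$. It is a complex of finitely generated $G_0$-graded $B$-modules, with $H_0(F)=R$. Finally, put
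$$\kappa=\sum_{e\in E}\deg e-\sum_{u\in W_2}\deg f_u\in G,$$
$$\Omega=\{z\in G_0\mid z-\kappa\text{ is the degree of a monomial of }A\}.$$
\end{setup}

For $u\in W$, let $o(u)$ be the number of arrows leaving $u$, and let $q(u)$ be the number of stacks $\sigma u\tau$. Lemma \ref{forest}, applied to the set of all columns, gives
\begin{equation}\label{outq}
o(u)-q(u)\geq1.
\end{equation}
Indeed, if $u$ cannot be extended, then some arrow $t_c$ leaves $u$.

\begin{prop}\label{lc}
Under Setup \ref{setup}, the terms of $F$ are maximal Cohen--Macaulay $B$-modules. Moreover, $H^*_\m(F)$ is nonzero in degree $-z$ if and only if $z\in\Omega$.
\end{prop}

\begin{proof}
For $U\subseteq W_2$, put $\gamma_U=\sum_{u\in U}\deg f_u$ and $M_U=A(-\gamma_U)_0$. The terms of $F$ are direct sums of these modules. An exponent $\alpha\in\Z^E$ satisfies $\delta(\alpha)=-\delta(\gamma_U)$ exactly when
\begin{equation}\label{balance}
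\alpha(a_u)+\alpha(b_u)=\sum_{e\text{ leaving }u}\alpha(e)+q_U(u)-\epsilon_U(u)\qquad(u\in W).
\end{equation}
Here $q_U(u)\leq q(u)$ counts the stacks $\sigma u\tau$ in $U$, and $\epsilon_U$ is the indicator function of $U$.

Consider the following complexes, each factor being placed in degrees $0$ and $1$:
$$\mathsf C=\bigotimes_{u\in W}\big(A_{a_u}\oplus A_{b_u}\to A_{a_ub_u}\big),\qquad \mathsf T=\bigotimes_c\big(A\to A_{t_c}\big).$$
By the K\"unneth formula, the cohomology of $\mathsf C$ has a basis of Laurent monomials described as follows. All $\alpha(t_c)$ are nonnegative, and for each $u$ the exponents $\alpha(a_u),\alpha(b_u)$ are either both nonnegative or both negative. For $\mathsf T\otimes\mathsf C$ the description is the same, except that all $\alpha(t_c)$ are negative.

Impose \eqref{balance} and argue by decreasing length of $u$. For $\mathsf C$, if all exponents leaving $u$ are nonnegative, then the right side is at least $-1$. So the two incoming exponents are nonnegative as well. Thus only monomials of $A$ occur, and $M_U\to\mathsf C(-\gamma_U)_0$ is a quasi-isomorphism.

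For $\mathsf T\otimes\mathsf C$, if all exponents leaving $u$ are negative, then the right side is at most $-1$ by \eqref{outq}. So the two incoming exponents are negative as well. Thus $(\mathsf T\otimes\mathsf C)(-\gamma_U)_0$ has cohomology only in degree $n$. This cohomology is $D(-\gamma_U)_0$, where $D$ is the top local cohomology module of $A$, spanned by the Laurent monomials with all exponents negative.

In each localization of $A$ appearing in $\mathsf C$, every inner node has an invertible incoming arrow. Each $w_c$ is therefore reached from a row by a path whose monomial is a unit. Hence $\m$ and $(t_c)_c$ generate the same ideal in this localization. It follows that $(\mathsf T\otimes\mathsf C)(-\gamma_U)_0$ computes $H^*_\m(M_U)$. This proves the first assertion.

These identifications commute with multiplication by the $f_u$. Consequently $H^j_\m(F)$ is the Koszul homology $H_{n-j}(f;D)_0$. Every degree of $D(-\gamma_U)$ has the form $-\kappa-\gamma_{W_2\setminus U}-g$, with $g$ the degree of a monomial. So $H^*_\m(F)$ lives in degrees belonging to $-\Omega$. Conversely, the top Koszul homology is $(0:_DJ)(-\gamma_{W_2})$, and its component of degree $-\kappa-g$ is dual to $(A/J)_g$. This is nonzero for every monomial degree $g$, since $J$ contains no monomial.
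\end{proof}

\section{Normality of polyocollections}\label{sec4}

\begin{dfn}\label{network}
A \emph{zig-zag network} of $\C$ is a finite bipartite multigraph $\Gamma$, whose two kinds of nodes are called \emph{floors} and \emph{ceilings}, labelled as follows.
\begin{itemize}
\item[(1)] Each node is labelled by a strip. Labels may repeat.
\item[(2)] Each edge is labelled by a stack of length at least two, which begins with the label of its floor and ends with the label of its ceiling.
\item[(3)] The labels of two distinct edges at a node are never contained in a common column.
\end{itemize}
A floor with label $\sigma$ sends a \emph{ray} up each column $c\in\col(\sigma)$, starting at the vertex of $c$ on the top of $\sigma$. If $c$ contains the label $u$ of an edge at this floor, the ray ends on the bottom of the last strip of $u$. Otherwise it ends at the top of $c$. A ceiling sends rays downwards in the symmetric way.

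The \emph{shadow} of $\Gamma$ is the set of all vertices on its rays, endpoints included. A \emph{zig-zag tree} is a zig-zag network whose graph is a tree, possibly with a single node.
\end{dfn}

\begin{ex}
Let $\C$ consist of the four cells sharing an edge with a missing cell, and let $N$ be the set of corners of the missing cell. Then $N$ is admissible and contains no column. In a network with shadow in $N$, all floors are labelled by the lowest cell and all ceilings by the highest cell. Each node needs two edges to keep its rays in $N$, one on each side of the hole. Hence $N$ contains the shadow of no zig-zag tree.
\end{ex}

Under Setup \ref{setup}, a \emph{weight} is a homomorphism $\varphi:G\to\Z$ that is nonnegative on the degrees of all arrows. We write $\varphi(e)$ for $\varphi(\deg e)$. The \emph{support} of $\varphi$ is the set of vertices $\bv$ with $\varphi(\deg x_\bv)>0$.

\begin{lem}\label{weights}
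A set $N\subseteq V(\C)$ contains a column or the shadow of a zig-zag tree if and only if it contains the support of a weight $\varphi$ with $\varphi(\kappa)\geq1$.
\end{lem}

\begin{proof}
The weight equal to $1$ on $t_c$ and to $0$ on all other arrows has support $c$ and value $1$ on $\kappa$.

Let $\Gamma$ be a zig-zag network. Let $\varphi_\Gamma(a_u)$ count the floors labelled by the first strip of $u$ that have no edge labelled by a prefix of $u$, including $u$ itself. Define $\varphi_\Gamma(b_u)$ in the same way using ceilings, last strips and suffixes, and put $\varphi_\Gamma(t_c)=0$. If $m_u$ edges have label $u$, then
\begin{equation}\label{rec}
\varphi_\Gamma(a_u)=\varphi_\Gamma(a_{u'})-m_u,\qquad \varphi_\Gamma(b_u)=\varphi_\Gamma(b_{{}'u})-m_u\qquad(u\in W_2).
\end{equation}
Thus $\varphi_\Gamma$ is a weight, and $\varphi_\Gamma(\deg f_u)=\varphi_\Gamma(a_u)+\varphi_\Gamma(b_u)+m_u$. Summing gives
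\begin{equation}\label{euler}
\varphi_\Gamma(\kappa)=\#\{\text{nodes of }\Gamma\}-\#\{\text{edges of }\Gamma\}.
\end{equation}
For a vertex $\bv=(r,c)$, evaluate $\varphi_\Gamma$ on the path that first adds all strips of $c$ above $r$, and then all strips below $r$. The first part counts the ceilings whose ray reaches $\bv$. The second counts the floors below $\bv$ that have no edge along $c$, and their rays reach $\bv$. If the ray of any other floor reaches $\bv$, then so does the ray of the ceiling joined to it along $c$. Hence the support of $\varphi_\Gamma$ is the shadow of $\Gamma$. This proves the ``only if'' part.

Conversely, let $\varphi$ be a weight with support in $N$ and $\varphi(\kappa)\geq1$. Suppose that $u\in W_2$ and that both $\varphi(a_u)$ and $\varphi(b_u)$ are positive. Then $\varphi-\delta_u$ is a weight with the same support. Its value on $\kappa$ is no smaller, because
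$$\delta_u(\kappa)=(2-o(u))-(1-q(u))\leq0$$
by \eqref{outq}. Making such replacements in order of increasing length of $u$, we may assume that $\min\{\varphi(a_u),\varphi(b_u)\}=0$ for all $u\in W_2$. If some $\varphi(t_c)$ is positive, then $N$ contains $c$. So assume that all $\varphi(t_c)$ vanish.

Since $f_u$ is homogeneous, we can set
$$m_u=\varphi(a_{u'})-\varphi(a_u)=\varphi(b_{{}'u})-\varphi(b_u).$$
Our normalization gives $m_u\geq0$. For each strip $\sigma$, take $\varphi(a_\sigma)$ floors and $\varphi(b_\sigma)$ ceilings with label $\sigma$. Treat the stacks $u\in W_2$ in order of increasing length. By induction, exactly $\varphi(a_{u'})$ floors labelled by the first strip of $u$ have no edge labelled by a proper prefix of $u$. Likewise $\varphi(b_{{}'u})$ ceilings are available. Join $m_u$ of these floors bijectively to $m_u$ of these ceilings, by edges labelled $u$.

The result is a zig-zag network $\Gamma$, and $\varphi_\Gamma=\varphi$ by \eqref{rec}. By \eqref{euler}, some component of $\Gamma$ is a tree. Its shadow lies in $N$.
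\end{proof}

We can now prove part (1) of the Main Theorem.

\begin{thm}\label{normal}
The ring $\K[\C]$ is a normal domain if and only if every nonempty admissible set contains a column or the shadow of a zig-zag tree. In this case it is Cohen--Macaulay of dimension $|V(\C)|-|\C|$.
\end{thm}

\begin{proof}
Use Setup \ref{setup}. Every arrow lies on a path from a row to a column, so some monomial $\mu\in B$ is divisible by all variables of $A$. It follows that the degrees of the $x_\bv$ generate the group $G_0$. They span a pointed cone $\Delta$. Put $\overline R=\K[\Delta\cap G_0]$. The grading gives a finite homomorphism $R\to\overline R$.

In the Laurent polynomial ring $A_\mu$, the $f_u$ form a regular sequence with quotient $\K[G]$. Hence $F_\mu$ is a resolution of $R_\mu=\overline R_\mu=\K[G_0]$. In particular, $R$ is a normal domain if and only if $R\to\overline R$ is an isomorphism. The last assertion now follows from Lemma \ref{toric}.

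\medskip
\noindent{\bf Step 1:} The condition is necessary.

Assume that $R=\overline R$. Then $J_0$ has height $n-d=|W_2|$, which is the length of $F$, and $J_0$ annihilates the homology of $F$. If the higher homology were nonzero, we could localize at a minimal prime of its support. By Proposition \ref{lc}, all localized terms would have depth at least $|W_2|$, contradicting Lemma \ref{acyclic}. Thus $F$ resolves $R$. Comparing Proposition \ref{lc} with Lemma \ref{toric}, we see that $\Omega$ is the set of interior lattice points of $\Delta$.

Let $N$ be nonempty and admissible. Sending $x_\bv$ to $0$ for $\bv\in N$ and to $1$ otherwise defines a homomorphism $R\to\K$. The monomials sent to $1$ form a proper face of $\Delta\cap G_0$. Hence there is an integral linear form on $G_0$, nonnegative on $\Delta$, that is positive on $\deg x_\bv$ exactly for $\bv\in N$. Extend it to $\psi:G\to\Z$. Then $\psi\geq1$ on $\Omega$.

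Consider the linear program
$$\min\{\psi(\alpha)\mid \alpha\in\mathbb R_{\geq0}^E,\ \delta(\alpha)=-\delta(\kappa)\}.$$
It is feasible because $\Omega\neq\emptyset$, and bounded because $\psi$ is nonnegative on nonnegative flows. The matrix of $\delta$ is part of the incidence matrix of a directed graph, so it is totally unimodular. Therefore this program and its dual have integral optimal solutions (\cite[Chapter 19]{Sch}). Their common value is at least $1-\psi(\kappa)$.

An optimal dual solution is a vector $h\in\Z^W$ such that $\psi-\sum_uh_u\delta_u$ is nonnegative on all arrows and $-\sum_uh_u\delta_u(\kappa)\geq1-\psi(\kappa)$. Thus $\varphi=\psi-\sum_uh_u\delta_u$ is a weight with support $N$ and $\varphi(\kappa)\geq1$. Now apply Lemma \ref{weights}.

\medskip
\noindent{\bf Step 2:} The condition is sufficient.

Let $Z$ be the mapping cone of $F\to\overline R$. It suffices to show that $Z$ is exact. Suppose not, and let $\p$ be a minimal prime of the support of its homology. Then $\p$ is $G_0$-graded and contains $J_0$. It also contains $\mu$, because $Z_\mu$ is exact. Therefore $N=\{\bv\mid x_\bv\in\p/J_0\}$ is nonempty and admissible.

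By hypothesis, $N$ contains a column or the shadow of a zig-zag tree. Let $\varphi$ be the corresponding weight from the proof of Lemma \ref{weights}. Its support is a nonempty subset of $N$, and $\varphi(\kappa)=1$. Grade all modules by $\varphi$, and write $M^{(k)}$ for the component of degree $k$. Then $B$ and $Z$ live in nonnegative degrees, and the ideal $B_+=\bigoplus_{k>0}B^{(k)}$ is contained in $\p$.

We have $\varphi\geq1$ on $\Omega$, and $\varphi>0$ on the interior of $\Delta$. Proposition \ref{lc} and Lemma \ref{toric} therefore give
$$H^*_\m(Z)^{(k)}=0\qquad(k\geq0).$$
Let $\mathfrak n$ be the graded maximal ideal of $B^{(0)}$. Since $\m=\mathfrak n+B_+$,
$$\mathbf R\Gamma_\m(Z)^{(k)}\cong \mathbf R\Gamma_{\mathfrak n}\big(\mathbf R\Gamma_{B_+}(Z)^{(k)}\big).$$
By Serre's finiteness theorem, the bounded complex in parentheses has finitely generated homology over $B^{(0)}$. For $k\geq0$ its local cohomology vanishes, so it is exact. Hence $H^*_{B_+}(Z)$ lives in negative degrees.

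Localize at $\q=\p\cap B^{(0)}$. A $\varphi$-graded prime whose degree zero part lies in $\q$ is contained in $\q+B_+=\p$. So $\p$ is the only minimal prime of the support that survives, and the homology of $Z_\q$ is $B_+$-torsion. Consequently $Z_\q\cong\mathbf R\Gamma_{B_+}(Z)_\q$. The homology on the left lives in nonnegative degrees, and that on the right in negative degrees. Thus $Z_\q$ is exact, contradicting the choice of $\p$.
\end{proof}

\begin{remark}
The criterion does not depend on $\K$, and checking it is a finite task. Indeed, root a zig-zag tree. If a path from the root uses the same edge label twice in the same direction, replace the branch after the first occurrence by the branch after the second. This does not enlarge the shadow. So it suffices to consider trees of depth at most $2|W_2|$, and their node degrees are bounded by Definition \ref{network} (3).
\end{remark}

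\section{Zig-zag walks in finite covers}\label{sec5}

Let $\widetilde\C$ be the cover given by the universal cover of a component of $H(\C)$. Its graph $\widetilde H$ is a locally finite tree, so a column containing two rows contains the whole path between them. The \emph{incidence graph} of $\widetilde\C$ joins a row $r$ to a column $c$ when $r\in c$. For simple polyominoes, the next lemma was proved in \cite{QSS}.

\begin{lem}\label{chordal}
The incidence graph of $\widetilde\C$ has no induced cycle of length at least six.
\end{lem}

\begin{proof}
Suppose that such a cycle has row set $X_0$ and column set $\mathcal T$. Let $\mathcal U$ be the set of stacks contained in members of $\mathcal T$, and let $X_1$ be the set of rows in $\mathcal U$. For $X\subseteq X_1$, let $s(X)$ be the sum of $1-e_{\mathcal T}(u)$ over all $u\in\mathcal U$ meeting $X$.

Collect the terms of $s(X)$ according to the extended stack $v$. A row in $X$ contributes $1$. A stack $v$ of positive length meeting $X$ contributes
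$$1-[\,{}'v\text{ meets }X\,]-[\,v'\text{ meets }X\,]+[\,\text{an interior row of }v\text{ is in }X\,],$$
where a bracket is $1$ or $0$ according as the statement holds. This number is $-1$ if $v$ meets $X$ exactly in its two ends, and $0$ otherwise.

The rows and strips in $\mathcal U$ form a tree, so $s(X_1)=1$. Each member of $\mathcal T$ contains exactly two rows of $X_0$, and these pairs are distinct, so $s(X_0)=|X_0|-|\mathcal T|=0$. On the other hand, every $u\in\mathcal U$ missing $X_0$ is a proper subpath of a member of $\mathcal T$. Lemma \ref{forest} gives $s(X_1)-s(X_0)\leq0$, a contradiction.
\end{proof}

\begin{lem}\label{closed}
Let $N$ be an admissible set of $\widetilde\C$, and let $r_0,c_0,r_1,\dots,c_{k-1},r_k=r_0$ be a closed walk in the incidence graph. If no $(r_i,c_i)$ belongs to $N$, then no $(r_{i+1},c_i)$ belongs to $N$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. If a row or a column repeats, split the walk into two shorter ones. Otherwise it is a cycle. For $k=2$, it bounds an inner interval and we use admissibility. For $k\geq3$, Lemma \ref{chordal} gives a chord $(r_j,c_i)$. The shorter cycle $r_j,c_j,\dots,r_i,c_i,r_j$ satisfies the hypothesis, and so $(r_j,c_i)\notin N$. Then the shorter cycle $r_{i+1},\dots,r_j,c_i,r_{i+1}$ satisfies it too. The two conclusions together give the claim.
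\end{proof}

\begin{prop}\label{findwalk}
If $\K[\C]$ is not a normal domain, then some finite cover of $\C$ has a zig-zag walk.
\end{prop}

\begin{proof}
By Theorem \ref{normal}, some nonempty admissible set contains no column and no shadow of a zig-zag tree. Choose a component meeting this set, and let $N$ be its preimage in $\widetilde\C$.

\medskip
\noindent{\bf Step 1:} We construct a subtree of $\widetilde H$.

Choose a column $c$ and rows $r,r'\in c$ with $(r,c)\in N$ and $(r',c)\notin N$. Let $S$ be the smallest set of rows that contains $r$ and has the following property: if $s\in S$ and $(s,c')$ is a vertex outside $N$, then all rows of $c'$ lie in $S$. We have $r'\notin S$. Otherwise a walk from $r$ to $r'$, closed up through $c$, would contradict Lemma \ref{closed}.

Thus $S$ spans a proper subtree of $\widetilde H$. Call a column \emph{internal} if all its rows lie in $S$. By construction, every strip of this subtree is contained in an internal column. Moreover, if a column is not internal, then all its vertices on rows of $S$ belong to $N$.

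\medskip
\noindent{\bf Step 2:} We find an infinite chain of floors and ceilings.

Consider the strips with exactly one end row in $S$. Such a strip is a floor if its top row is in $S$, and a ceiling otherwise. Call its row outside $S$ its \emph{outer row}. A column meets $S$ in a subpath, so it contains at most one floor and at most one ceiling. If it meets $S$, it contains an outer row only when it contains the corresponding strip.

Join a floor to a ceiling whenever some column contains both, and label the edge by the stack from the one to the other. This gives a nonempty, locally finite, simple graph satisfying conditions (1)--(3) of Definition \ref{network}. Its rays stay in $S$ and lie on non-internal columns, so they lie in $N$.

This graph has no cycle. Otherwise the outer rows of its nodes, together with one column for each edge, would contradict Lemma \ref{chordal}. A finite component would project to a zig-zag tree of $\C$ with shadow in our admissible set; condition (3) is preserved by unique path lifting. Hence all components are infinite, and there is an infinite simple path $\sigma_0,\sigma_1,\dots$.

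Let $r_k$ be the outer row of $\sigma_k$, and choose a column $d_k$ containing $\sigma_k$ and $\sigma_{k+1}$. Then
\begin{equation}\label{ind1}
r_j\in d_k\iff j\in\{k,k+1\}.
\end{equation}

\medskip
\noindent{\bf Step 3:} We construct an infinite sequence of inner intervals.

The paths $d_k\cap S$ concatenate to a walk in $S$. This walk visits each row only finitely often. Hence it converges to an end of the tree, along an infinite simple path $\rho(0),\rho(1),\dots$ that starts at its first row.

Put $s_0=\rho(0)$. Given $s_{l-1}$, choose an internal column $c_l$ through $s_{l-1}$ that reaches as far as possible along $\rho$, and let $s_l$ be its last row on $\rho$. By Step 1, $s_l$ comes strictly after $s_{l-1}$. The maximal choice gives
\begin{equation}\label{ind2}
s_j\in c_l\iff j\in\{l-1,l\};\qquad\text{also }r_k\notin c_l\text{ for all }k,l.
\end{equation}

Let $k(l)$ be the largest $k$ with $s_l\in d_k$. After its last visit to $s_l$, the walk visits $s_{l+1}$. So $k(l)$ is nondecreasing, and it tends to infinity. We claim that
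$$s_{l+1}\in d_k\qquad\text{for }k(l)\leq k\leq k(l+1).$$
Let $j\geq k(l)$ be minimal with $s_{l+1}\in d_j$. If $j>k(l)$, then
$$s_l,\ d_{k(l)},\ r_{k(l)+1},\ \dots,\ r_j,\ d_j,\ s_{l+1},\ c_{l+1}$$
is an induced cycle, contrary to Lemma \ref{chordal}. So $j=k(l)$. The indices $k$ with $s_{l+1}\in d_k$ form an interval, since a gap would give another induced cycle of length at least six. This proves the claim.

Start at the vertex $(s_0,d_{k(0)})$, and make the following steps for $l=1,2,\dots$.
\begin{itemize}
\item One \emph{vertical step} from $(s_{l-1},d_{k(l-1)})$ to $(s_l,d_{k(l-1)})$. Its inner interval has rows $s_{l-1},s_l$ and columns $d_{k(l-1)},c_l$.
\item For each $k$ with $k(l-1)<k\leq k(l)$, a \emph{horizontal step} from $(s_l,d_{k-1})$ to $(s_l,d_k)$. Its inner interval has rows $s_l,r_k$ and columns $d_{k-1},d_k$.
\end{itemize}
Let the $i$-th step go from $\bv_i$ to $\bv_{i+1}$, and let $I_i$ be its interval. The corner $\bz_i$ opposite to $\bv_i$ is $(s_l,c_l)$ or $(r_k,d_k)$, respectively. By \eqref{ind1} and \eqref{ind2}, we have the following strong form of (Z2).
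\begin{itemize}
\item[($*$)] For $i\neq j$, no stack through the rows of $\bz_i$ and $\bz_j$ is contained in both of their columns.
\end{itemize}

\medskip
\noindent{\bf Step 4:} Consecutive intervals lie in opposite quadrants at their common corner. In particular, (Z1) holds.

Suppose that two inner intervals have a common corner, and that their corners opposite to it are $(r,c)$ and $(r',c')$, with $r\notin c'$ and $r'\notin c$. Then they lie in opposite quadrants. Indeed, if $r,r'$ were on the same side of the common corner, the nearer one would lie on both $c$ and $c'$. If $c,c'$ were on the same side, the nearer one would contain both $r$ and $r'$, by (P3). By \eqref{ind1}, \eqref{ind2} and the definition of $k(l)$, this settles every case except a horizontal step followed by a vertical step.

In that case the common corner is $(s_l,d_k)$, where $k=k(l)>a=k(l-1)$. Let $b>l$ be minimal with $k(b)>k$. The column $d_{k+1}$ contains $s_b$ and $r_{k+1}$, but not $s_l$. So on $d_k$ the row $s_b$, and with it $s_{l+1}$, lies on the same side of $s_l$ as $r_{k+1}$. The row $r_k$ lies on the other side, as required.

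By the cases already settled, the columns $c_l,d_a,d_{a+1},\dots,d_k$ occur in this order along $s_l$, say from left to right. We locate $c_{l+1}$ using (P3). If it were between $d_{j-1}$ and $d_j$, it would contain $r_j$. If it were between $c_l$ and $d_a$, it would contain $s_{l-1}$. If it were to the left of $c_l$, then $c_l$ would lie between $c_{l+1}$ and $d_k$, and would contain $s_{l+1}$. All three contradict \eqref{ind2}. Hence $c_{l+1}$ is to the right of $d_k$, as required.

\medskip
\noindent{\bf Step 5:} We close the sequence in a finite cover.

Let $h$ be the maximal length of a path $w_c$, and call the row of $\bv_i$ the \emph{anchor} of the $i$-th step. The anchors advance along $\rho$ by at most $h$ at a time, and each row anchors at most $|V(\C)|$ steps. The row of $\bz_i$ is within distance $h$ of its anchor. So ($*$) is automatic for steps whose anchors are more than $3h$ apart.

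For each $p$, record the image in $H(\C)$ of the segment $\rho[p,p+3h]$. Record also the ordered list of steps anchored there, each given by its position on the segment and the images of $\bv_i,\bv_{i+1},\bz_i$. There are finitely many possible records. So some $p$ and $p'>p+3h$ have the same record. The deck transformation $g$ with $g\rho(p)=\rho(p')$ then carries the first segment and its steps to the second.

Translate the segment $\rho[p,p']$, and the steps anchored in $\rho[p,p'-1]$, by all powers of $g$. We obtain a two-sided infinite simple path and a two-sided infinite sequence of steps. Every piece of length $3h$ is a translate of a piece of the original. Therefore Step 4 and ($*$) hold for the new sequence.

In the cover $\widetilde H/\langle g\rangle$, this sequence becomes cyclic, with at least two steps. Step 4 still holds. So does ($*$), because a stack violating it would lift to $\widetilde H$. Let $Y$ be the finite subgraph traced by the columns through the corners of these steps.

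We embed $Y$ in a finite cover of $H(\C)$, as in \cite{Sta}. Add nodes until all fibres over rows have the same size. Over each strip, $Y$ defines a partial bijection between two fibres, which we extend to a bijection. Step 4 and ($*$) involve only the columns traced in $Y$, so they persist. Thus (Z1) and (Z2) hold in this finite cover, and (Z2) implies that the intervals are distinct.
\end{proof}

This yields part (2) of the Main Theorem.

\begin{thm}\label{covers}
For a polyocollection $\C$, the following statements are equivalent:
\begin{itemize}
\item[(1)] No finite cover of $\C$ has a zig-zag walk.
\item[(2)] The coordinate ring of every finite cover of $\C$ is a normal domain.
\item[(3)] Every finite cover of $\C$ is prime.
\end{itemize}
\end{thm}

\begin{proof}
A finite cover of a finite cover is a finite cover. Hence (1) implies (2) by Proposition \ref{findwalk}. Clearly (2) implies (3).

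That (3) implies (1) is the obstruction of \cite[Corollary 3.6]{MRR}, whose proof applies to covers. Multiplying the relations $x_{\bv_i}x_{\bz_i}=x_{\bu_i}x_{\bv_{i+1}}$ along a zig-zag walk gives $\prod x_{\bz_i}=\prod x_{\bu_i}$ if the ring is a domain. By (Z2), $\bu_1$ is not among the $\bz_j$, so these are different monomials. Again by (Z2), no term of an inner $2$-minor divides $\prod x_{\bz_i}$. So their difference is not in the ideal, a contradiction.
\end{proof}

\begin{remark}
If $H(\C)$ is a forest, then $\widetilde H$ is finite and the infinite path in Step 2 cannot exist. Hence $\K[\C]$ is a normal domain. This recovers the result of \cite{HQS,HM,QSS} on simple polyominoes.
\end{remark}

\section{A prime polyomino which is not normal}\label{sec6}

Write $[\mathbf a,\mathbf b]$ for the rectangle with lower left corner $\mathbf a$ and upper right corner $\mathbf b$. Put
$$X_1=[(0,0),(3,1)],\quad X_2=[(-1,1),(1,2)],\quad X_3=[(0,2),(5,3)],$$
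$$X_4=[(4,0),(6,2)],\quad X_5=[(3,-1),(5,0)].$$
Let a star denote the image under the half-turn $(x,y)\mapsto(1-x,-y)$. Let $\Pc$ consist of the cells of all $X_i$ and $X_i^*$. It is a polyomino with $32$ cells and two holes; see Figure \ref{fig}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \x/\y in {0/0,1/0,2/0,-1/1,0/1,0/2,1/2,2/2,3/2,4/2,4/0,5/0,4/1,5/1,3/-1,4/-1,
0/-1,-1/-1,-2/-1,1/-2,0/-2,0/-3,-1/-3,-2/-3,-3/-3,-4/-3,-4/-1,-5/-1,-4/-2,-5/-2,-3/0,-4/0}
 \draw[fill=black!16,line width=0.7pt] (\x,\y) rectangle ++(1,1);
\foreach \x/\y in {3/1,-1/1,-1/2,0/3,5/3,6/0,6/2,3/-1,5/-1,
-2/-1,2/-1,2/-2,0/-3,-4/-3,-5/-2,-5/0,-4/1,-2/1}
 \fill (\x,\y) circle (4pt);
\draw[fill=white] (0,0) circle (4pt);
\end{tikzpicture}
\caption{The polyomino $\Pc$, the origin (white) and the set $M$ (black)}\label{fig}
\end{figure}

\begin{thm}\label{example}
Over every field, $\K[\Pc]$ is a domain that is not normal. Consequently $I_\Pc$ has no squarefree initial ideal and no quadratic Gr\"obner basis.
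\end{thm}

\begin{proof}
{\bf Step 1:} $\Pc$ is prime.

We may assume that $\K$ is algebraically closed. The maximal inner intervals are the ten wide rectangles $X_i,X_i^*$ and the three tall rectangles
$$Y=[(0,-3),(1,3)],\qquad Z=[(4,-1),(5,3)],\qquad Z^*.$$
Take these as the inner nodes of a frame. Draw an arrow to each wide rectangle from each of its rows. Draw an arrow from each wide rectangle to each tall rectangle crossing it, and to each of its remaining columns. Finally, draw arrows from each tall rectangle to its two columns. The rows reaching a node and the columns reached from it are exactly those of its rectangle, so (F1) and (F2) hold.

Let $p_i$ and $q_i$ be the arrows to $X_i$ from its top and bottom rows. Let $y_i$, $z_i$ and $w_i$ be the arrows from $X_i$ to $Y$, to $Z$, and to the column from $(3,-1)$ to $(3,1)$, whenever they exist. The ideal $J$ of Proposition \ref{frame} is generated by eleven binomials. They are $q_1y_1-q_1^*y_1^*$, the five binomials
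\begin{equation}\label{five}
p_1y_1-q_2y_2,\quad p_2y_2-q_3y_3,\quad q_3z_3-p_4z_4,\quad q_4z_4-p_5z_5,\quad p_5w_5-q_1w_1,
\end{equation}
and their five starred versions. Each of the last ten has a variable occurring in no other generator. So the eleven exponent differences are part of a lattice basis, and $J$ becomes a prime ideal of height $11$ when all variables are inverted.

We now count as in Fischer and Shapiro \cite{FS}. Consider the points of $V(J)$ at which a prescribed nonempty set $N$ of variables, and no other variable, vanishes. Suppose such points exist. Then each generator has a variable of $N$ in both terms or in neither. Let $k$ generators be of the first kind. Each variable occurs in at most two generators, so $k\leq|N|$.

If equality held, every variable of $N$ would occur twice, and no term would contain two variables of $N$. The variables occurring twice are $y_1,y_2,q_3,z_4,p_5,q_1$ and their starred versions. By \eqref{five}, $N$ would contain all six variables of one of these two lists. Then $q_1y_1$ or $q_1^*y_1^*$ would contain two variables of $N$, a contradiction.

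Hence these points form a set of codimension $|N|+11-k\geq12$. Every component of $V(J)$ has codimension at most $11$, and so meets the torus. It follows that $J$ is a complete intersection, hence unmixed, and that all variables are nonzerodivisors modulo $J$. Therefore $J$ is prime. By Proposition \ref{frame}, $\K[\Pc]$ is a domain.

\medskip
\noindent{\bf Step 2:} $\K[\Pc]$ is not normal.

In $\K[\Pc]$, the product of the four corner variables of an inner interval is the square of a monomial. Multiply these products over the ten inner intervals
$$[(0,0),(3,1)],\ [(-1,1),(0,2)],\ [(0,2),(5,3)],\ [(5,0),(6,2)],$$
$$[(3,-1),(5,0)],\ [(-2,-1),(0,0)],\ [(0,-2),(2,-1)],$$
$$[(-4,-3),(0,-2)],\ [(-5,-2),(-4,0)],\ [(-4,0),(-2,1)].$$
Eleven vertices occur twice. The other eighteen occur once, and form the set
\begin{align*}
M=\{&(3,1),(-1,1),(-1,2),(0,3),(5,3),(6,0),\\
&(6,2),(3,-1),(5,-1),(-2,-1),(2,-1),(2,-2),\\
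&(0,-3),(-4,-3),(-5,-2),(-5,0),(-4,1),(-2,1)\}.
\end{align*}
Thus $m=\prod_{\bv\in M}x_\bv$ is the square of a Laurent monomial in the fraction field.

If the semigroup ring $\K[\Pc]$ were normal, this Laurent monomial would equal a monomial $m'$, so that $m-(m')^2\in I_\Pc$. This binomial is nonzero because $m$ is squarefree. However, in each of the thirteen maximal inner intervals, the points of $M$ lie on a single horizontal or vertical line. So no term of an inner $2$-minor divides $m$, and $m-(m')^2\notin I_\Pc$. This is a contradiction.

Finally, a homogeneous toric ideal with a squarefree initial ideal defines a normal ring (\cite[Proposition 13.15]{Stu}). All quadrics in $I_\Pc$ have only squarefree terms, so a quadratic Gr\"obner basis would give such an initial ideal.
\end{proof}

Theorem \ref{normal} proves normality without a Gr\"obner basis, and Theorem \ref{example} shows that primality does not guarantee a squarefree initial ideal. This leaves the following question: if $\K[\C]$ is a normal domain, must $I_\C$ have a squarefree initial ideal?

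\end{document}
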